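\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question*}{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\newcommand{\N}{\mathbb N}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\oD}{\overline D}

\title[Convergence and divergence of multiple Haar series]{Coexistence of convergence and divergence for multiple Fourier--Haar series: all dimensions and sharp integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hirayama and Karagulyan asked for which $\cN,\cM\subset\N^d$ the rectangular Fourier--Haar sums of a non-negative function can converge almost everywhere along $\cN$ and be unbounded almost everywhere along $\cM$. They gave the answer when $d=2$ and both sets are Cartesian squares. We give the answer in every dimension when $\cN$ is any product set and $\cM$ is arbitrary. If $\cM$ is also a product, we determine exactly which Orlicz classes contain such a function. For functions of variable sign we treat two arbitrary sets of dyadic indices. An example shows that for non-negative functions and general $\cN$ no dilation invariant criterion exists.
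\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$, and let $S_nf$, $n\in\N^d$, be the rectangular partial sums of the Fourier--Haar series of $f\in L^1([0,1)^d)$ (see Appendix \ref{app}). We write $n\to\infty$ if $\min_in_i\to\infty$. The index sets $\cN,\cM$ below are assumed to contain sequences tending to $\infty$. One has $S_nf\to f$ almost everywhere for $f\in L\log^{d-1}L$ \cite{JMZ}, and this class cannot be enlarged \cite{Saks}. The following problem was posed by Hirayama and Karagulyan \cite{HK}.

\begin{question*}
For which $\cN,\cM\subset\N^d$ is there an integrable $f\ge0$ such that
\begin{equation}\label{sep}
\lim_{\cN\ni n\to\infty}S_nf=f\quad\text{and}\quad\limsup_{\cM\ni n\to\infty}|S_nf|=\infty\quad\text{almost everywhere?}
\end{equation}
\end{question*}

We call a function with property \eqref{sep} \emph{separating}. Let $\kappa(n)=\lfloor\log_2n\rfloor$, applied coordinatewise to vectors, and put
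\[
A=\kappa(\cN),\qquad B=\kappa(\cM).
\]
The main theorem of \cite{HK} concerns $d=2$ and Cartesian squares $\cN,\cM$, so that $A=C\times C$ and $B=D\times D$. It says that a non-negative separating function exists in $L^1$ if and only if
\begin{equation}\label{far}
\sup_{t\in D}\dist(t,C)=\infty .
\end{equation}
When \eqref{far} holds we say that $D$ is \emph{far} from $C$. A \emph{gap} of $C$ is a maximal interval of $\N_0\setminus C$, where $\N_0=\N\cup\{0\}$. Throughout, $\psi\colon[0,\infty)\to[1,\infty)$ is non-decreasing, and $L\psi(L)$ is the class of $f$ with $\int|f|\psi(|f|)<\infty$.

Our first theorem covers all dimensions, unequal factors and all such classes.

\begin{theorem}\label{T1}
Let $\cN$ and $\cM$ be product sets, and write $A=C_1\times\dots\times C_d$ and $B=D_1\times\dots\times D_d$. There is a non-negative separating function in $L\psi(L)$ if and only if
\begin{equation}\label{orl}
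\liminf_{t\to\infty}\frac{\psi(t)}{(\log t)^{d-1}}=0
\end{equation}
and the following holds.
\begin{enumerate}
\item[1)] If $d\ge3$: some $D_i$ is far from $C_i$.
\item[2)] If $d=2$: for $(i,j)=(1,2)$ or $(2,1)$, either
\begin{enumerate}
\item[(a)] the number of points of $D_i$ in a gap of $C_i$ is unbounded, or
\item[(b)] $D_i$ is far from $C_i$, and $C_j$ has arbitrarily long gaps.
\end{enumerate}
\end{enumerate}
\end{theorem}

For $A=C^d$ and $B=D^d$, both 1) and 2) reduce to \eqref{far}. With unequal factors the plane is exceptional. For instance, there is no non-negative separating function when $A=\{4^m:m\in\N\}\times\N_0$ and $B=\{2\cdot4^m:m\in\N\}\times\N_0$, although the distance from $b\in B$ to $A$ tends to infinity with $b$.

Next we drop all assumptions on $\cM$. Let $A=C_1\times\dots\times C_d$. For $r\in\N$ put
\[
V_i=V_i^r=\{t\in\N_0:\dist(t,C_i)>r\}.
\]
Let $\langle s,t\rangle$ be the set of integers between $s$ and $t$, endpoints included. We order $\N_0^d$ coordinatewise.

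\begin{definition}
Two incomparable points $b,b'\in\N_0^d$ are \emph{$r$-linked} if there is an $i$ with $b_i,b_i'\in V_i^r$ for which one of the following holds:
\begin{enumerate}
\item[(L1)] $\langle b_i,b_i'\rangle\subset V_i^r$;
\item[(L2)] for some $j$, $(b_i-b_i')(b_j-b_j')<0$ and $\langle b_j,b_j'\rangle\cap V_j^r\ne\emptyset$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{T2}
Let $\cN\subset\N^d$ be a product set and let $\cM\subset\N^d$ be arbitrary. Consider the condition
\begin{equation}\label{star}
\text{for every $r$, the set $B\cap[r,\infty)^d$ contains $r$ pairwise $r$-linked points.}
\end{equation}
\begin{enumerate}
\item[1)] If \eqref{star} holds, there is a non-negative separating function in every class $L\psi(L)$ with $\liminf_{t\to\infty}\psi(t)/\log t=0$.
\item[2)] If \eqref{star} fails, then for every integrable $f\ge0$, almost everywhere convergence $S_nf\to f$ along $\cN$ implies the same along $\cM$.
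\end{enumerate}
\end{theorem}

For $A\subset\N_0^d$ write $2^A=\{(2^{a_1},\dots,2^{a_d}):a\in A\}$. Convergence along $2^A$ is the same as differentiation with respect to the dyadic rectangles with sides $2^{-a_i}$, $a\in A$. Without positivity we can compare any two such bases.

\begin{theorem}\label{T3}
Let $\cN=2^A$ and $\cM=2^B$ with arbitrary $A,B\subset\N_0^d$, and put
\[
B^{(r)}=\{b\in B\cap[r,\infty)^d:\ A\cap(b+[0,r]^d)=\emptyset\}.
\]
If every $B^{(r)}$ contains arbitrarily large antichains, there is a real-valued separating function in $L^1$. Otherwise, for every $f\in L^1$, almost everywhere convergence $S_nf\to f$ along $\cN$ implies the same along $\cM$.
\end{theorem}

All the conditions above are unchanged if $(A,B)$ is replaced by $(3A,3B)$. One might hope to answer the Question for all $\cN$ by a condition of the same kind. This is impossible.

\begin{theorem}\label{T4}
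There are $A,B\subset\N_0^2$ such that a non-negative separating function exists for $(\cN,\cM)=(2^{3A},2^{3B})$, but not for $(\cN,\cM)=(2^A,2^B)$.
\end{theorem}

We do not obtain a criterion for $f\ge0$ and general non-product $\cN$. Nor do we find the best Orlicz class in Theorem \ref{T2} when $d\ge3$ and $\cM$ is not a product. For general bases in $\mathbb R^3$, even the endpoint of the maximal operator need not be a power of the logarithm \cite{Mar}.

Divergence alone has been studied for a long time. Stokolos \cite{St1} showed that in the plane it is governed by large families of incomparable rectangles. In \cite{St2} he proved that $L\log^{d-1}L$ remains sharp for rare product bases; see also \cite{HOS}.

Pairs of bases have mostly been compared when one of them is the full basis. Oniani and Zerekidze \cite{OZ} described the translation invariant bases of intervals that differentiate the same non-negative functions as the basis of all intervals. G.~Karagulyan, D.~Karagulyan and Safaryan \cite{KKS} compared $A=C\times C$ with $B=\N^2$ for functions of variable sign, and Theorem \ref{T3} contains their criterion. Non-dyadic rectangles and functions of variable sign are treated in \cite{HK0}.

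Here is an outline of the proofs. Our non-negative examples are built from normalized indicators of subgroups of the dyadic group, whose averages can be computed exactly. The simplest ones are the sets with prescribed binary digits used in \cite{St2,HOS}. The idea of using low-discrepancy sets for this problem is due to \cite{HK}, where the van der Corput set appears. To reach the exponent $d-1$ we combine prescribed digits with Faure's nets. These constructions occupy Sections \ref{aux} and \ref{blocks}.

Part 2) of Theorem \ref{T2} cannot be obtained by covering a rectangle with comparable ones, since $B$ may be far from $A$. Instead we run stopping times along chains in $A$ which separate the points of $B$ from each other (Section \ref{comp}). The use of an enlarged set to make the stopping rectangles essentially disjoint follows C\'ordoba and Fefferman \cite{CF} and Journ\'e \cite{Jou}.

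\subsection{Notations}
A rectangle of \emph{shape} $a\in\N_0^d$ is a dyadic rectangle with sides $2^{-a_i}$. We denote by $R_a(z)$ the one containing $z$, and by $E_ag(z)$ the average of $g$ over it. With $\wedge,\vee$ for the coordinatewise minimum and maximum,
\begin{equation}\label{basic}
E_aE_b=E_{a\wedge b},\qquad E_ag\le2^{\|a-b\|_1}E_bg\quad(g\ge0,\ b\le a).
\end{equation}
For a set $A$ of shapes put
\[
A_N=A\cap[N,\infty)^d,\qquad M_Ag=\sup_{a\in A}|E_ag|,\qquad \oD_Ag=\limsup_{A\ni a\to\infty}E_ag .
\]
The \emph{digit} $(i,t)$ is the $t$-th binary digit of $z_i$, and $t$ is its \emph{order}. A shape $a$ \emph{sees} this digit if $t\le a_i$. Thus $E_a$ is the conditional expectation given the digits seen by $a$. In particular $E_a(uv)=E_au\,E_av$ when $u$ and $v$ depend on disjoint sets of digits. Lebesgue measure is denoted by $|\cdot|$.

\section{Auxiliary constructions: digital nets and partial orders}\label{aux}

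\subsection{Flat functions}
Let $\Lambda$ be a finite set of digits. Regard a subgroup $H$ of $\mathbb F_2^\Lambda$ as a subset of $[0,1)^d$. We call $w=\one_H/|H|$ a \emph{flat} function. A projection maps the uniform distribution on $H$ to the uniform distribution on a subgroup. Hence
\[
E_aw=2^{\rho(a)}\one_{H_a},\qquad|H_a|=2^{-\rho(a)},\qquad H_b\subset H_a\ \text{ for }a\le b .
\]
The function $\rho$ is the \emph{profile} of $w$. It is non-decreasing, $0\le\rho\le\#\Lambda$, and $w\le2^{\#\Lambda}$. A product of flat functions on disjoint sets of digits is flat. The profiles add, and the sets $H_a$ intersect.

If $H$ is the trivial subgroup, we say that $w$ is given by the \emph{zero digits} $\Lambda$. Then $\rho(a)$ counts the digits of $\Lambda$ seen by $a$, and $H_a$ is the set where these vanish.

\begin{lemma}\label{second}
Suppose that $\rho=k$ on a finite set $B'$ and that
\begin{equation}\label{overlap}
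\sum_{b'\in B'}2^{\rho(b\wedge b')-k}\le K_0\qquad(b\in B').
\end{equation}
Then $|\bigcup_{b\in B'}H_b|\ge2^{-k}\#B'/K_0$.
\end{lemma}

\begin{proof}
By \eqref{basic}, $|H_b\cap H_{b'}|=4^{-k}\int(E_{b\wedge b'}w)^2=2^{\rho(b\wedge b')-2k}$. Apply the Cauchy--Schwarz inequality to $\sum_b\one_{H_b}$.
\end{proof}

A \emph{letter} is a set of $d$ digits of one coordinate. The next construction is a form of the nets of Faure \cite{Fau} and Niederreiter \cite{Nie}.

\begin{lemma}\label{net}
Let $m\in\N$. In each coordinate fix a finite sequence of disjoint letters, listed by increasing order. There is a flat function on these digits with the following property. If, for every $i$, the shape $a$ sees the first $e_i$ letters of coordinate $i$ and no digit of the later ones, then
\[
\rho(a)=d\,(e_1+\dots+e_d-m)_+ .
\]
\end{lemma}

\begin{proof}
Let $q=2^d$, identify the values of a letter with the additive group of $\mathbb F_q$, and fix distinct $\alpha_1,\dots,\alpha_d\in\mathbb F_q$. Given $P\in\mathbb F_q[X]$ of degree less than $m$, let the $e$-th letter of coordinate $i$ be the coefficient of $(X-\alpha_i)^{e-1}$ in the expansion of $P$ at $\alpha_i$. As $P$ varies we obtain a subgroup $H$. By the Chinese remainder theorem, the letters seen by $a$ encode $P$ modulo $\prod_i(X-\alpha_i)^{e_i}$. So they take $q^{\min(m,\sum e_i)}$ of their $q^{\sum e_i}$ possible values.
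\end{proof}

\subsection{Linked points}
Fix $r$, and define relations on $\N_0^d$ by
\begin{align*}
b\prec_{ijp}b'&\iff\langle b_i,b_i'\rangle\subset V_i,\quad b_j<b_j',\quad b_p>b_p';\\
b\prec_{ij}b'&\iff b_i,b_i'\in V_i,\quad b_i<b_i',\quad b_j>b_j',\quad\langle b_j,b_j'\rangle\cap V_j\ne\emptyset .
\end{align*}
These are strict partial orders, at most $Q=2d^3$ in number. Two points are $r$-linked exactly when they are comparable in one of them. A chain in one of these orders will be called an \emph{$r$-string}.

\begin{lemma}\label{strings}
A set with no $r$-string of $n$ points is a union of at most $n^Q$ sets, none of which contains an $r$-linked pair. If \eqref{star} holds, then for all $r,n,N$ the set $B_N$ contains an $r$-string of $n$ points.
\end{lemma}

\begin{proof}
Label a point by listing, for each order, the largest size of a chain ending at that point. Linked points get different labels, which proves the first claim. For the second, apply \eqref{star} with $r'>\max(r,N,n^Q)$, and note that $r'$-linked points are $r$-linked.
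\end{proof}

\section{Main Propositions}

\subsection{Construction of separating functions}\label{blocks}

\begin{proposition}\label{glue}
Suppose that for every $s\ge1$ there is $\delta>0$ with the following property. For every $N$ there are a function $g\ge0$ and a set $Y$ with $|Y|\ge\delta$, both depending only on finitely many digits of order greater than $N$, such that
\begin{equation}\label{block}
M_{B_N}g\ge s\ \text{ on }Y,\qquad|\{M_Ag>1/s\}|\le\frac{|Y|}s,\qquad\int g\,\psi(g)\le\frac{|Y|}s .
\end{equation}
Then there is a non-negative separating function in $L\psi(L)$.
\end{proposition}

\begin{proof}
Apply the hypothesis repeatedly with $s=2$, each time taking $N$ beyond all digits already used, until the sum of the measures $|Y|$ lies in $[1,2]$. Continue in the same way with $s=4,8,\dots$. We obtain $g_\nu$, $Y_\nu$, $s_\nu\to\infty$ and $N_0<N_1<\cdots$ such that $g_\nu$ and $Y_\nu$ depend on digits of order in $(N_{\nu-1},N_\nu]$, and
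\begin{equation}\label{sums}
\sum_\nu|Y_\nu|=\infty,\qquad\sum_\nu|Y_\nu|/s_\nu<\infty .
\end{equation}
Put $f=\sup_\nu g_\nu$. Since $\sum\|g_\nu\|_1<\infty$, the supremum is attained almost everywhere. Hence $\int f\psi(f)\le\sum\int g_\nu\psi(g_\nu)<\infty$.

The sets $Y_\nu$ are independent, so almost every point lies in infinitely many of them. Thus $\oD_Bf=\infty$ almost everywhere, and \eqref{haar2} gives divergence along $\cM$.

Let $f_m=\max_{\nu\le m}g_\nu$, so that $0\le f-f_m\le\sum_{\nu>m}g_\nu$. Fix a shape $a$. At most $d$ indices $\nu$ satisfy $N_{\nu-1}<a_i<N_\nu$ for some $i$. For every other $\nu$ we have $E_ag_\nu=E_eg_\nu$ for some $e\in\{N_{\nu-1},N_\nu\}^d$. Let $G_\nu$ be the sum of these $2^d$ functions $E_eg_\nu$. Then
\[
M_A(f-f_m)\le d\sup_{\nu>m}M_Ag_\nu+\sum_{\nu>m}G_\nu .
\]
The right side tends to $0$ almost everywhere, by \eqref{block}, \eqref{sums}, the Borel--Cantelli lemma and $\sum\|G_\nu\|_1<\infty$. Since $S_nf_m=f_m$ for large $n$, \eqref{haar1} gives
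\[
\limsup_{\cN\ni n\to\infty}|S_nf-f|\le2^dM_A(f-f_m)+(f-f_m)\longrightarrow0 .\qedhere
\]
\end{proof}

\begin{definition}
Let $\alpha>0$. The pair $(A,B)$ has \emph{property $(P_\alpha)$} if there is $K_0$, and for every $L\in\N$ there is $K$, such that the following holds for all $h,N\in\N$. There are a flat function on at most $Kh$ digits, all of order greater than $N$, and a finite set $B'\subset B_N$ with $\#B'\ge h^\alpha$ on which $\rho$ has a constant value $k$, such that \eqref{overlap} holds and
\begin{equation}\label{exc}
\Big|\bigcup\{H_a:a\in A,\ \rho(a)>k-L\}\Big|\le K_0\,2^{-L}\,2^{-k}\#B' .
\end{equation}
\end{definition}

\begin{lemma}\label{Palpha}
If $(P_\alpha)$ holds and $\liminf_{t\to\infty}\psi(t)/(\log t)^\alpha=0$, then there is a non-negative separating function in $L\psi(L)$.
\end{lemma}

\begin{proof}
Given $s$, choose $L$ with $2^L\ge\max(s^2,sK_0^2)$. Let $w$ be the flat function from $(P_\alpha)$, and put $g=s2^{-k}w$ and $Y=\bigcup_{b\in B'}H_b$. Then $M_{B'}g\ge s$ on $Y$. Also $|Y|\ge2^{-Kh}$, and $|Y|\ge2^{-k}\#B'/K_0$ by Lemma \ref{second}. Outside the set in \eqref{exc}, whose measure is at most $|Y|/s$, we have $M_Ag\le s2^{-L}\le1/s$. Finally,
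\[
\int g\,\psi(g)\le s2^{-k}\psi(s2^{Kh})\le sK_0\,h^{-\alpha}\psi(s2^{Kh})\,|Y| .
\]
As $\psi$ is monotone, $\liminf_{h\to\infty}h^{-\alpha}\psi(s2^{Kh})=0$. So \eqref{block} holds for some $h$ independent of $N$, and Proposition \ref{glue} applies.
\end{proof}

\begin{proposition}\label{P1}
If $A$ is a product set and \eqref{star} holds, then $(A,B)$ has property $(P_1)$.
\end{proposition}

\begin{proof}
Put $r=h+L$. By Lemma \ref{strings}, $B_{N+r+1}$ contains an $r$-string of $(2L+1)h$ points. We use only zero digits, at most $6Lh$ of them, and we take $K_0=3$.

\emph{Case 1: the order is $\prec_{ijp}$.} Let $B'=\{b^1\prec\dots\prec b^h\}$ consist of the first $h$ points. Let $u$ and $u'$ be the least and the greatest of the numbers $b_i^\nu$. The zero digits are $(j,b_j^\nu)$ and $(p,b_p^\nu)$ for $1\le\nu\le h$, together with $2r$ \emph{extra} digits $(i,t)$, where $u-r\le t<u$ or $u'<t\le u'+r$. Then
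\[
\rho(b^\nu)=r+h+1=:k,\qquad\rho(b^\nu\wedge b^{\nu'})=k-|\nu-\nu'| ,
\]
which gives \eqref{overlap}. The set $C_i$ misses $[u-r,u'+r]$, so each $a\in A$ sees either none or all of the extra digits. In the first case $\rho(a)\le2h<k-L$. In the second, $H_a$ lies in a fixed set of measure $2^{-2r}=2^{1-L-k}$. This proves \eqref{exc}.

\emph{Case 2: the order is $\prec_{ij}$.} Keep every $(2L+1)$-th point to get $B'=\{b^1\prec\dots\prec b^h\}$. Then $b_i^{\nu+1}-b_i^\nu>2L$. The middle one of the $2L+1$ steps from $b^\nu$ to $b^{\nu+1}$ provides $v_\nu\in V_j$ with $b_j^{\nu+1}+L\le v_\nu\le b_j^\nu-L$. The zero digits come in groups of $2L$:
\[
\{(i,t):b_i^\nu-L<t\le b_i^\nu+L\}\ \ (\nu\le h),\qquad\{(j,t):v_\nu-L<t\le v_\nu+L\}\ \ (\nu<h).
\]
Then
\[
\rho(b^\nu)=(2\nu-1)L+2L(h-\nu)=2Lh-L=:k,\qquad\rho(b^\nu\wedge b^{\nu'})=k-2L|\nu-\nu'| ,
\]
which gives \eqref{overlap}. Each $a\in A$ sees all or none of each group. If $\rho(a)>k-L=2L(h-1)$, then $a$ sees at least $h$ groups. So for some $1\le y\le h$ it sees the lowest $y$ groups of coordinate $i$ and the lowest $h-y$ groups of coordinate $j$. Hence the union in \eqref{exc} has measure at most $h2^{-2Lh}=h2^{-L-k}$.
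\end{proof}

\begin{proposition}\label{Pd}
Let $d\ge3$, $A\subset C_1\times\N_0^{d-1}$ and $B=D_1\times\dots\times D_d$, where all $D_i$ are infinite and $D_1$ is far from $C_1$. Then $(A,B)$ has property $(P_{d-1})$.
\end{proposition}

\begin{proof}
Given $L,h,N$, put
\[
n=4^L,\qquad Z=d-1+d(n-1)-L,\qquad k_0=2Zh,\qquad J=k_0+d-1 .
\]
Note that $Z\ge d-1$.

\emph{The function.} Choose $t_1<\dots<t_h$ in $D_1$, larger than $N+dnZ$, at distance more than $dnZ$ from $C_1$, and more than $2dnZ$ apart. The $y$-th \emph{group} in the first coordinate consists of $nZ$ letters filling the orders $(t_y-dnZ,t_y]$, followed by $Z$ zero digits of orders $(t_y,t_y+Z]$.

For $i\ge2$ choose $N<t_{i,0}<\dots<t_{i,n(J+1)}$ in $D_i$, with consecutive differences greater than $d$. For each $x\ge1$ place one letter strictly between the orders $t_{i,x-1}$ and $t_{i,x}$. If $n$ divides $x$, make $(i,t_{i,x})$ a zero digit.

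Let $w$ be the product of the flat function given by the zero digits, with profile $\rho'$, and the function of Lemma \ref{net} with $m=nJ$, with profile $\rho''$. Then $\rho=\rho'+\rho''$. The number of digits used is at most $Kh$, where $K=K(d,L)$.

\emph{The set $B'$.} It consists of the points
\[
b=(t_y,\ t_{2,\,nu_2+j},\ t_{3,\,nu_3+n-1-j},\ t_{4,\,nu_4},\dots,t_{d,\,nu_d}),
\]
where $1\le y\le h$, $0\le j<n$, $u_i\in\N_0$ and $Zy+\sum u_i=J$. Since $J-Zy\ge Zh$,
\begin{equation}\label{count}
\#B'\ge\frac{nh(Zh)^{d-2}}{(d-2)!}\ge h^{d-1}.
\end{equation}
Let $o(b),e(b)\in\N_0^d$ list the numbers of zero digits and of letters seen by $b$ in each coordinate. Their coordinate sums are $J-Z$ and $nJ+n-1$, respectively. Hence
\[
\rho(b)=J-Z+d(n-1)=k_0+L=:k .
\]
For $b,b'\in B'$ it follows that
\[
\rho(b\wedge b')=k-\tfrac12\|o(b)-o(b')\|_1-d\min\big(n-1,\tfrac12\|e(b)-e(b')\|_1\big).
\]
Therefore
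\[
2^{\rho(b\wedge b')-k}\le2^{-\|e(b)-e(b')\|_1/2}+2^{1-n}\,2^{-\|o(b)-o(b')\|_1/2}.
\]
On $B'$ the map $e$ is injective and $o$ is at most $n$-to-one. Since $\sum_{t\in\mathbb Z}2^{-|t|/2}<6$, we get \eqref{overlap} with the constant $2\cdot6^d$.

\emph{The exceptional set.} A shape $a\in A$ sees all or none of each group. Suppose it sees $y$ groups, and $u_i$ zero digits in coordinate $i\ge2$. Then $\rho'(a)=Zy+\sum u_i$. In coordinate $i$ it sees no part of any letter after the first $n(u_i+1)$. By monotonicity of $\rho''$,
\[
\rho''(a)\le d\big(n\rho'(a)+n(d-1)-nJ\big)_+=dn\,(\rho'(a)-k_0)_+ .
\]
So $\rho(a)>k-L=k_0$ forces $\rho'(a)>k_0$. In that case, as $Zy\le k_0$, there are $0\le u_i'\le u_i$ with $Zy+\sum u_i'=k_0$. The set $H_a$ lies in the set where the first $Zy,u_2',\dots,u_d'$ zero digits of the respective coordinates vanish. There are at most $(h+1)(k_0+1)^{d-2}\le2h(3Zh)^{d-2}$ such sets, each of measure $2^{L-k}$. By \eqref{count} and $n=4^L$, this gives \eqref{exc} with the constant $2\cdot3^{d-2}(d-2)!$.
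\end{proof}

\subsection{A comparison inequality}\label{comp}
Fix an integrable $g\ge0$. For a finite chain $\gamma\subset\N_0^d$, the \emph{stopping rectangles} of $\gamma$ are the maximal rectangles with shape in $\gamma$ on which the average of $g$ exceeds $1$. They are disjoint, and their union is $\{M_\gamma g>1\}$. For a measurable set $\Omega$ put
\[
\widetilde\Omega=\{M_{\N_0^d}\one_\Omega\ge1/2\}.
\]
Doob's $L^2$ inequality, applied in each variable, gives $|\widetilde\Omega|\le4^{d+1}|\Omega|$.

\begin{lemma}\label{stop}
Let $\Gamma$ and $\gamma$ be finite chains, and let $\Omega'\subset\Omega$ be a union of rectangles of shape $u$. Suppose that for every $b\in\Gamma$ there is $a\in\gamma$ with $b\le a$ and $a\wedge u\le b$. Let $\mathcal P$ be the family of stopping rectangles $P$ of $\gamma$ with $|P\cap\Omega'|<|P|/2$. Then
\[
|\{M_\Gamma g>2\}\setminus\widetilde\Omega|\le\sum_{P\in\mathcal P}\int_Pg .
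\]
\end{lemma}

\begin{proof}
Consider the maximal rectangles with shape in $\Gamma$ and average greater than $2$, and keep those not contained in $\widetilde\Omega$. They are disjoint and cover the set on the left. Let $R$ be one of them, of shape $b$, and cut it into rectangles of the corresponding shape $a$. The pieces with average at most $1$ contribute at most $|R|$ to $\int_Rg>2|R|$. So the integral of $g$ over the remaining pieces exceeds $|R|$.

It is now enough to show that each remaining piece $R'$ lies in a member of $\mathcal P$. It lies in a stopping rectangle $P$ of some shape $p\le a$. For $z\in R'$,
\[
\frac{|P\cap\Omega'|}{|P|}=E_pE_u\one_{\Omega'}(z)\le E_{p\wedge u}\one_\Omega(z).
\]
Since $p\wedge u\le b$, the rectangle $R_{p\wedge u}(z)$ contains $R$. As $R\not\subset\widetilde\Omega$, the right side is less than $1/2$.
\end{proof}

\begin{proposition}\label{barrier}
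Let $\Gamma_1,\dots,\Gamma_m$ be finite non-empty chains with union $\Gamma$, let $\sigma^1\le\dots\le\sigma^m$ be shapes, and let $A^*\subset\N_0^d$. Suppose that for every $l$ and every $b\in\Gamma_l$:
\begin{enumerate}
\item[1)] every shape $a$ with $\sigma^l\le a\le b\vee\sigma^l$ belongs to $A^*$;
\item[2)] $(b\vee\sigma^l)\wedge(b'\vee\sigma^{l'})\le b$ for all $l'<l$ and $b'\in\Gamma_{l'}$.
\end{enumerate}
Then
\[
|\{M_\Gamma g>2\}|\le(4^{d+1}+4)\,|\{M_{A^*}g>1\}|+\|g\|_1 .
\]
\end{proposition}

\begin{proof}
Let $\gamma_l$ be an increasing lattice path with unit steps which starts at $\sigma^l$, visits all points $b\vee\sigma^l$ with $b\in\Gamma_l$, and ends at the last of them. By 1), $\gamma_l\subset A^*$. Put
\[
\Omega=\{M_{A^*}g>1\},\qquad\Omega_l=\{M_{\gamma_l}g>1\},\qquad\Omega_{<l}=\bigcup_{l'<l}\Omega_{l'} .
\]
The set $\Omega_{<l}$ is a union of rectangles of shape $u$, where $u$ is the coordinatewise maximum of the earlier paths ($u=0$ if $l=1$). By 2), Lemma \ref{stop} applies to $\Gamma_l$, $\gamma_l$ and $\Omega'=\Omega_{<l}$. It gives families $\mathcal P_l$ with
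\[
|\{M_\Gamma g>2\}|\le|\widetilde\Omega|+\sum_l\sum_{P\in\mathcal P_l}\int_Pg .
\]
If $P\in\mathcal P_l$ does not have shape $\sigma^l$, then maximality and \eqref{basic} give $\int_Pg\le2|P|\le4|P\setminus\Omega_{<l}|$. These rectangles contribute at most $4\sum_l|\Omega_l\setminus\Omega_{<l}|\le4|\Omega|$.

The rectangles $P\in\mathcal P_l$ of shape $\sigma^l$ are pairwise disjoint, also for different $l$. Indeed, if such a $P$ met a member of $\mathcal P_{l'}$ of shape $\sigma^{l'}$ with $l'<l$, it would be contained in that member, and hence in $\Omega_{<l}$. So these rectangles contribute at most $\|g\|_1$.
\end{proof}

The passage from such inequalities to convergence is standard; compare \cite{OZ,On}.

\begin{lemma}\label{transfer}
Let all points of $A^*$ lie within a fixed distance of $A$. Suppose there is $K$ such that for every large $N$ there is $N'$ with
\begin{equation}\label{weak}
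|\{M_{B'}g>2\}|\le K\big(|\{M_{A^*_N}g>1\}|+\|g\|_1\big)
\end{equation}
for all finite $B'\subset B_{N'}$ and all integrable $g\ge0$. If $f\ge0$ is integrable and $S_nf\to f$ almost everywhere along $\cN$, then the same holds along $\cM$.
\end{lemma}

\begin{proof}
Exhaust $B_{N'}$ by finite sets and then let $N\to\infty$. This gives
\[
|\{\oD_Bg>2\}|\le K\big(|\{\oD_{A^*}g\ge1\}|+\|g\|_1\big).
\]
Let $g_t=f\one_{\{f>t\}}$. The function $f-g_t$ is bounded, so its partial sums converge to it almost everywhere. Hence $S_ng_t\to g_t$ almost everywhere along $\cN$. By \eqref{haar2} and \eqref{haar3}, $\oD_{A^*}g_t\le K'g_t$ almost everywhere, with $K'$ independent of $t$. Taking $g=g_t/\lambda$ above, we get
\[
|\{\oD_Bg_t>2\lambda\}|\le K(K'+1)\|g_t\|_1/\lambda\qquad(\lambda>0).
\]
By \eqref{haar1}, $\limsup_{\cM\ni n\to\infty}|S_nf-f|\le2^d\oD_Bg_t+g_t$ almost everywhere. The right side tends to $0$ in measure as $t\to\infty$.
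\end{proof}

\section{Proof of Theorem \ref{T2}}

Part 1) follows from Proposition \ref{P1} and Lemma \ref{Palpha}.

For part 2), fix $r$ for which \eqref{star} fails. Put $U_j=\N_0\setminus V_j$ and $A^*=U_1\times\dots\times U_d$. Every point of $A^*$ is within distance $r$ of $A$ in each coordinate. By Lemma \ref{strings}, $B_r$ is a finite union of sets without $r$-linked pairs. After a further splitting, the set $T=\{j:b_j\in V_j\}$ is the same for all points $b$ of each piece. By Lemma \ref{transfer}, it suffices to prove \eqref{weak}, with $K=K(d)$, for $N\ge r$ and for a finite subset $B'\subset[N,\infty)^d$ of one piece. If $T=\emptyset$, then $B'\subset A^*_N$ and there is nothing to prove. So fix $i\in T$.

\emph{Ordering the points.} Call the maximal intervals of $U_j\cap[N,\infty)$ \emph{runs}. For $t\ge N$ consider the first run that contains $t$ or lies to the right of $t$, and let $\beta_j(t)$ be its least element. The function $\beta_j$ is non-decreasing. Put $\beta(b)=(\beta_1(b_1),\dots,\beta_d(b_d))$.

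Since (L1) never holds, points of $B'$ with the same $i$-th coordinate are comparable. List $B'$ by increasing $b_i$, and in increasing order when $b_i$ is the same. Suppose that $b$ precedes $b'$ and $b\not\le b'$. Then $b_i<b_i'$, and the two points are incomparable. We make two observations.
\begin{itemize}
\item If $b_j>b_j'$, then $\langle b_j,b_j'\rangle\subset U_j$ because (L2) fails. So $\beta_j(b_j)=\beta_j(b_j')$.
\item If $j\in T$, then $b_j\le b_j'$ by the first observation, and $\langle b_j,b_j'\rangle$ meets $U_j$ because (L1) fails. So $\beta_j(b_j)<\beta_j(b_j')$.
\end{itemize}
In particular, $\beta$ is non-decreasing along the whole list.

Cut the list wherever a term $b$ and its successor $b'$ satisfy $b\not\le b'$. This gives chains $\Gamma_1,\dots,\Gamma_m$. Put $s^l=\beta(\max\Gamma_l)$ and $s^0=(-1,\dots,-1)$. For $b\in\Gamma_l$ we have $s^{l-1}\le\beta(b)\le s^l$. By the second observation, the set
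\[
S(b)=\{j:\beta_j(b_j)=s_j^{l-1}\}
\]
is disjoint from $T$.

\emph{Application of Proposition \ref{barrier}.} Fix $S\subset\{1,\dots,d\}$. Let $\Gamma_l^S=\{b\in\Gamma_l:S(b)=S\}$, omitting those $l$ for which this set is empty. Define
\[
\sigma_j^l=s_j^{l-1}\quad(j\in S),\qquad\sigma_j^l=s_j^l\quad(j\notin S).
\]
The shapes $\sigma^l$ increase with $l$.

Let $b\in\Gamma_l^S$. Since $\beta(b)\le\sigma^l$, the number $\max(b_j,\sigma_j^l)$ lies in the run starting at $\sigma_j^l$. This gives hypothesis 1) with $A^*_N$.

To check hypothesis 2), let $b'\in\Gamma_{l'}^S$ with $l'<l$. If $j\in S$, then $b_j\in U_j$ and $\sigma_j^l=\beta_j(b_j)\le b_j$, so $(b\vee\sigma^l)_j=b_j$. If $j\notin S$, then $(b'\vee\sigma^{l'})_j$ lies in the run starting at $s_j^{l'}\le s_j^{l-1}<\beta_j(b_j)$, so it is smaller than $b_j$. Thus 2) holds.

Apply Proposition \ref{barrier} and sum over the $2^d$ sets $S$ to obtain \eqref{weak}. \qed

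\section{Proof of Theorem \ref{T1}}

If \eqref{orl} fails, then $L\psi(L)\subset L\log^{d-1}L$, and this class contains no separating function by \cite{JMZ}. Assume \eqref{orl} from now on.

Let $d\ge3$. If some $D_i$ is far from $C_i$, we may take $i=1$ and apply Proposition \ref{Pd} and Lemma \ref{Palpha}. Otherwise $D_i\cap V_i^r=\emptyset$ for all $i$ and all large $r$. Then \eqref{star} fails, and Theorem \ref{T2} excludes a non-negative separating function.

Let $d=2$. By Theorem \ref{T2} it is enough to show that \eqref{star} is equivalent to condition 2).

Suppose (a) holds, and take a gap of $C_i$ containing at least $3r$ points of $D_i$. Discard the first $r$ and the last $r$ of them. At least $r$ points remain; they are at least $r$ in value and lie in one interval of $V_i^r$. Pair them, in increasing order, with a decreasing sequence of large elements of $D_j$. The resulting points are pairwise linked by (L1).

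Suppose (b) holds. Then $D_i\cap V_i^r$ and $V_j^r$ are infinite. Pair $r$ large increasing elements of $D_i\cap V_i^r$ with $r$ large decreasing elements of $D_j$, chosen so that any two of the latter are separated by a point of $V_j^r$. The resulting points are pairwise linked by (L2).

Conversely, assume \eqref{star}. By Lemma \ref{strings}, $B$ contains an $r$-string of $r$ points for every $r$. For infinitely many $r$ the corresponding order has the same indices. If it is $\prec_{ijp}$, the $i$-th coordinates of the string are distinct, because $d=2$, and they lie in one gap of $C_i$. This gives (a). If it is $\prec_{ij}$, then $D_i\cap V_i^r$ and $V_j^r$ are non-empty for arbitrarily large $r$. This gives (b). \qed

\section{Proof of Theorem \ref{T3}}

Here the partial sums are the averages $E_af$.

Suppose first that the antichains of some $B^{(r)}$ have bounded size. By Dilworth's theorem \cite{Dil}, $B^{(r)}$ is a finite union of chains. Along each chain that tends to $\infty$ we have $E_bf\to f$ almost everywhere by the martingale convergence theorem, and the other chains do not affect the limit. For each $b\in B_r\setminus B^{(r)}$ choose $a\in A\cap(b+[0,r]^d)$, so that $E_bf=E_bE_af$. Lemma \ref{density}, applied to $E_af$ and to $-E_af$, shows that convergence along $A$ implies convergence along these $b$.

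Now suppose that every $B^{(r)}$ contains arbitrarily large antichains. Given $s$, choose integers $L$ and $h\ge2$ with $2^L\ge3ds$ and $h\ge3s^2$. Given $N$, take $r>\max(N,dL)$. By Ramsey's theorem and passage to a subsequence, $B^{(r)}$ contains an antichain $b^1,\dots,b^h$ in which each coordinate is constant, or increases by more than $dL$ at each step, or decreases by more than $dL$ at each step. Let $p\ge1$ coordinates increase and $q\ge1$ coordinates decrease. Put $L_i=L$, $qL$ or $pL$ according as coordinate $i$ is constant, increasing or decreasing.

Let $w$ be given by the zero digits $(i,t)$ with $b_i^\nu<t\le b_i^\nu+L_i$ for some $\nu$. Then
\[
\rho(b^\nu)=pqL(h-1)=:k,\qquad\rho(b^\nu\wedge b^{\nu'})=k-pqL|\nu-\nu'| .
\]
By Lemma \ref{second}, $Y=\bigcup_\nu H_{b^\nu}$ has measure at least $h2^{-k}/3$. In particular $|Y|$ is bounded below independently of $N$.

Let $\varepsilon_\nu$ be $-1$ raised to the sum of the $d$ digits $(i,b_i^\nu)$. None of these is a zero digit, and the signs $\varepsilon_\nu$ are independent. Put
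\[
v=\frac12\Big(\prod_\nu(1+\varepsilon_\nu)-\prod_\nu(1-\varepsilon_\nu)\Big)=\sum_{\#I\text{ odd}}\ \prod_{\nu\in I}\varepsilon_\nu ,\qquad g=s2^{-k}vw,
\]
where $I\subset\{1,\dots,h\}$. Then $\|v\|_1\le1$. When $\#I$ is odd, no digit cancels from $\prod_{\nu\in I}\varepsilon_\nu$. So $E_a$ preserves this product if $a\ge b^\nu$ for all $\nu\in I$, and annihilates it otherwise. Consequently $E_{b^\nu}v=\varepsilon_\nu$, and $E_av=0$ unless $a\ge b^\nu$ for some $\nu$.

If $a\in A$ and $a\ge b^\nu$, then $a_i>b_i^\nu+r$ for some $i$. Thus $H_a$ lies in a set of measure $2^{-k-L_i}$ that depends only on $\nu$ and $i$. Since $E_ag=s2^{-k}E_av\,E_aw$, we obtain
\begin{gather*}
|E_{b^\nu}g|=s\ \text{ on }H_{b^\nu},\qquad\int g=0,\qquad\|g\|_1\le s2^{-k}\le|Y|/s,\\
|\{M_Ag\ne0\}|\le dh2^{-k-L}\le|Y|/s .
\end{gather*}

As in the proof of Proposition \ref{glue}, choose such $g_m,Y_m,s_m$ on successive disjoint ranges of orders so that \eqref{sums} holds and $s_m\to\infty$. Put $f=\sum_mg_m\in L^1$. For almost every $z$ we have $M_Ag_m(z)=0$, and hence also $g_m(z)=0$, for all large $m$. So $E_af(z)=f(z)$ for all large $a\in A$.

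If $b$ is one of the shapes used for $g_m$, then $E_bf=\sum_{m'<m}g_{m'}+E_bg_m$. Almost every $z$ lies in infinitely many $Y_m$ and satisfies $\sum_m|g_m(z)|<\infty$. Hence $\limsup_{B\ni b\to\infty}|E_bf(z)|=\infty$. \qed

\section{Proof of Theorem \ref{T4}}

Put $\ell_m=2\cdot4^m$, $\theta_1=0$, $\theta_{m+1}=\theta_m+(8^m+1)\ell_m$ and $\Sigma_m=3\theta_{m+1}$. Let $A$ be the complement in $\N_0^2$ of the corridors
\[
\{a:\ \theta_m<a_1\le\theta_{m+1},\ \ |a_1+a_2-\Sigma_m|<m\},\qquad m\in\N .
\]
Let $B$ be the union of the sets
\[
B(m)=\{(t,\Sigma_m-t):\ t=\theta_m+\nu\ell_m,\ 1\le\nu\le8^m\}.
\]

\subsection{The pair $(3A,3B)$}
Given $s$ and $N$, take $m$ large and write $r=3m$, $\theta=3\theta_m$, $\theta'=3\theta_{m+1}$ and $\Sigma=3\Sigma_m$. Let $w$ be the flat function defined by the following equations, which describe a van der Corput set: for $\theta<t\le\theta'$, the digit $(1,t)$ equals the digit $(2,\Sigma-r+1-t)$. The set $H_a$ is defined by the equations with index $t$ in
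\[
I_a=(\theta,\theta']\cap(\Sigma-r-a_2,\ a_1],
\]
and $\rho(a)=\#I_a$. Put $g=s2^{-r}w$, so that $\|g\|_1=s2^{-r}$.

For the $2^r$ points $b\in3B(m)$ the intervals $I_b$ are disjoint and have length $r$. So the sets $H_b$ are independent, their union $Y$ has measure at least $1/2$, and $M_{3B(m)}g\ge s$ on $Y$.

Let $a\in3A$ and $E_ag(z)>1/s$. Then $z\in H_a$ and $|H_a|<s^22^{-r}<1$. The intervals $I_a$ containing $\theta+1$ are nested, and so are those containing $\theta'$. For any other non-empty $I_a$ we have $\theta<a_1<\theta'$ and $\#I_a=a_1+a_2-\Sigma+r$. As $a/3$ is outside the corridor, this length is at least $2r$. Therefore
\[
|\{M_{3A}g>1/s\}|\le2s^22^{-r}+(\theta'-\theta)4^{-r}\le2s^28^{-m}+12\cdot2^{-m}.
\]
For large $m$ this gives \eqref{block} with $\psi=1$, and Proposition \ref{glue} provides a non-negative separating function.

\subsection{The pair $(A,B)$}
We verify \eqref{weak} with $A^*=A$. Given $N$, choose $N'$ so that $B_{N'}$ meets only sets $B(m)$ with $\theta_m\ge N$. List a finite set $B'\subset B_{N'}$ as $b^1,b^2,\dots$ by increasing first coordinate.

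For $b^l=(b_1,b_2)\in B(m)$ let $I$ be the set of integers in $[m,\ell_m]$, so that $\#I\ge4^m$. For $i\in I$ consider the chain
\[
\gamma_{l,i}=\{(b_1+i,t)\in A:\ N\le t\le b_2\}.
\]
It runs from $(b_1+i,N)$ to $(b_1+i,b_2)$. Its steps are unit steps, except for one jump from $p^i-(0,2m)$ to $p^i=(b_1+i,\ b_2+m-i)$. Put
\[
\Omega=\{M_{A_N}g>1\},\qquad\Omega_l=\bigcup_{i\in I}\{M_{\gamma_{l,i}}g>1\},\qquad W_l=\Omega_l\setminus\Omega_{<l},
\]
where $\Omega_{<l}=\bigcup_{l'<l}\Omega_{l'}$. The set $\Omega_{<l}$ is a union of rectangles of a shape $u$ with $u_1\le b_1$. So Lemma \ref{stop} applies to $\{b^l\}$, $\gamma_{l,i}$ and $\Omega_{<l}$, and gives families $\mathcal P_{l,i}$. Averaging over $i$,
\[
|\{M_{B'}g>2\}|\le|\widetilde\Omega|+\sum_l\frac1{\#I}\sum_{i\in I}\ \sum_{P\in\mathcal P_{l,i}}\int_Pg .
\]
As in Proposition \ref{barrier}, the rectangles whose shape is reached by a unit step contribute at most $4\sum_l|W_l|$. Those of initial shape $(b_1+i,N)$ are disjoint for different $l$, so they contribute at most $\|g\|_1$.

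It remains to treat the shapes $p^i$. Fix $l$. Let $g_i$ equal $E_{p^i}g$ on the members of $\mathcal P_{l,i}$ of shape $p^i$, and $0$ elsewhere. The contribution to be estimated is $\int G$, where $G=(\#I)^{-1}\sum_ig_i$. For $i\le i'$ we have $p^i\wedge p^{i'}=p^i-(0,i'-i)$. By maximality of the stopping rectangles and \eqref{basic},
\[
E_{p^i\wedge p^{i'}}g\le\max(1,2^{2m-(i'-i)})\quad\text{wherever }g_i\ne0 .
\]
Hence
\[
\int g_ig_{i'}\le\int g_i\,E_{p^{i'}}g=\int g_i\,E_{p^i\wedge p^{i'}}g\le\max(1,2^{2m-(i'-i)})\int g_i .
\]
The sum of these maxima over $i'\ge i$ is at most $\#I+2\cdot4^m\le3\#I$. It follows that $\int G^2\le6\int G$. More than half of each $P\in\mathcal P_{l,i}$ lies in $W_l$, so
\[
\int G\le2\int_{W_l}G\le2\Big(6|W_l|\int G\Big)^{1/2}.
\]
Thus $\int G\le24|W_l|$. The sets $W_l$ are disjoint subsets of $\Omega$, so \eqref{weak} follows. By Lemma \ref{transfer} there is no non-negative separating function. \qed

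\appendix
\section{The Haar system and dyadic averages}\label{app}

Let $h_1=1$. For $k\ge0$ and $1\le j\le2^k$, let $h_{2^k+j}$ equal $2^{k/2}$ on the left half of $[(j-1)2^{-k},j2^{-k})$, equal $-2^{k/2}$ on the right half, and vanish elsewhere. The operator $S_n$ is the orthogonal projection onto the span of the products $h_{m_1}(z_1)\cdots h_{m_d}(z_d)$ with $m\le n$.

For $0\le j<2^k$, bisect the first $j$ dyadic intervals of length $2^{-k}$ and keep the others. The span of $h_1,\dots,h_{2^k+j}$ consists of the functions that are constant on the resulting intervals. Write $\mathbf e=(1,\dots,1)$. It follows that $S_nf(z)=E_af(z)$ for some $a=a(n,z)$ with $\kappa(n)\le a\le\kappa(n)+\mathbf e$. Moreover, $S_nf$ is constant on rectangles of shape $\kappa(n)+\mathbf e$, and $E_{\kappa(n)}S_n=E_{\kappa(n)}$. In particular,
\begin{equation}\label{haar1}
0\le S_ng\le2^dE_{\kappa(n)}g\qquad(g\ge0).
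\end{equation}

We use the theorem of Jessen, Marcinkiewicz and Zygmund \cite{JMZ} in the following form: if $|f|(\log^+|f|)^{d-1}$ is integrable, then $E_af\to f$ almost everywhere as $a\to\infty$, and hence $S_nf\to f$ almost everywhere. The next lemma is a version of the density argument in \cite{KKS,HK}.

\begin{lemma}\label{density}
Let $(u_\nu)$ be a countable family of real functions, with $u_\nu$ constant on rectangles of shape $a^\nu$. Let $b^\nu\le a^\nu$ be shapes with $\sup_\nu\|a^\nu-b^\nu\|_1<\infty$. Then
\[
\limsup_{a^\nu\to\infty}E_{b^\nu}u_\nu\le\limsup_{a^\nu\to\infty}u_\nu\quad\text{almost everywhere.}
\]
\end{lemma}

\begin{proof}
For rational $y$ and $N\in\N$, let $F$ be the set where $u_\nu\le y$ for all $\nu$ with $\min_ia_i^\nu\ge N$. For almost every $z\in F$ we have $E_b\one_F(z)\to1$ as $b\to\infty$. The rectangle $R_{b^\nu}(z)$ consists of boundedly many rectangles of shape $a^\nu$. For large $a^\nu$ each of them therefore meets $F$, and so $u_\nu\le y$ on all of $R_{b^\nu}(z)$. Since there are countably many pairs $(y,N)$, the lemma follows.
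\end{proof}

Taking $u_n=S_ng$ and $b^n=\kappa(n)$, we obtain, for any index set $\cN$,
\begin{equation}\label{haar2}
\oD_{\kappa(\cN)}g\le\limsup_{\cN\ni n\to\infty}S_ng\quad\text{almost everywhere.}
\end{equation}
Finally, let $g\ge0$, and suppose that every $a^*\in A^*$ differs from some $a\in A$ by at most $r$ in each coordinate. For large $a^*$, \eqref{basic} gives $E_{a^*}g\le4^{rd}E_{a-r\mathbf e}g$. Lemma \ref{density} with $u_a=E_ag$ then yields
\begin{equation}\label{haar3}
\oD_{A^*}g\le4^{rd}\,\oD_Ag\quad\text{almost everywhere.}
\end{equation}

\end{document}
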